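\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{Collapsibility of good covers in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2010 Tancer asked for which $d\ge2$ there is a number $d'$ such that the
nerve of every finite good cover in $\R^d$ is $d'$-collapsible, and what the
least such number is. We answer this question completely. In the plane the
least number is $3$. For $d\ge3$ no such number exists.

Our examples in $\R^3$ are $2$-Leray, so collapsibility is not bounded by any
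function of the Leray number. They have $n$ sets, and all their free faces have
$\Omega(\log\log n)$ vertices. We show that this order of magnitude is the
largest possible for good covers in any fixed dimension.
\end{abstract}

\section{Introduction}
Wegner~\cite{wegner} showed that finitely many convex sets in $\R^d$ always
have a $d$-collapsible nerve, and he conjectured the same for good covers.
Tancer~\cite{tancer} refuted the conjecture for every $d\ge2$, and asked whether
it can be saved by allowing collapses of a larger, but still bounded, size. We
show that it can be saved in the plane and in no higher dimension.

All families and complexes in this paper are finite. Families are indexed, and
they may have repeated members. For a family $(U_i)$ and a set $\sigma$ of
indices we write $U_\sigma:=\bigcap_{i\in\sigma}U_i$, with $U_\emptyset$ the
whole space.

\heading{Good covers.}
The \emph{nerve} of $(U_i)$ is the simplicial complex
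$\{\sigma: U_\sigma\ne\emptyset\}$. A family of open subsets of $\R^d$ is a
\emph{good cover} if every nonempty $U_\sigma$ is homeomorphic to an open
$d$-ball.\footnote{Our upper bounds only need the nonempty intersections to be
open and contractible. Our examples can also be realized by closed polyhedral
balls.} Nerves of good covers in $\R^d$ are called \emph{topologically
$d$-representable}.

\heading{$k$-collapsible complexes.}
A \emph{facet} of a complex $\K$ is a maximal face. A face, possibly empty, is
\emph{free} if it lies in exactly one facet. An \emph{elementary $k$-collapse}
deletes a free face with at most $k$ vertices, together with all faces that
contain it. If all faces of $\K$ can be deleted by such steps, then $\K$ is
\emph{$k$-collapsible}. We write $\gamma(\K)$ for the least such $k$, and
$\gamma_0(\K)$ for the least number of vertices of a free face. Clearly
$\gamma_0(\K)\le\gamma(\K)$.

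\heading{$d$-Leray complexes.}
A complex is \emph{$d$-Leray} if its induced subcomplexes have no reduced
rational homology in degrees $d$ and higher. Topologically $d$-representable
complexes are $d$-Leray by the nerve theorem~\cite[Corollary~4G.3]{hatcher}. In
particular they satisfy the topological Helly theorem: if every set of at most
$d+1$ vertices is a face, then the complex is a simplex.

\medskip
The question from the last section of~\cite{tancer} is the following.

\begin{question}[Tancer, 2010]\label{q:tancer}
Given $d\ge2$, is $\gamma$ bounded on topologically $d$-representable
complexes? If so, what is its maximum?
\end{question}

Our first two theorems settle it.

\begin{theorem}\label{t:plane}
The nerve of every good cover in $\R^2$ is $3$-collapsible.
\end{theorem}

The number $3$ is optimal, since the planar example of~\cite{tancer} is not
$2$-collapsible.

\begin{theorem}\label{t:space}
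For every $k\ge1$ there is a $2$-Leray complex $\K$ with at most $2^{3^k}$
vertices which is topologically $d$-representable for all $d\ge3$ and has
$\gamma_0(\K)\ge k$. In particular, $\K$ is not $(k-1)$-collapsible.
\end{theorem}

The third theorem shows that a doubly exponential number of vertices is
necessary for $\gamma_0(\K)\ge k$.

\begin{theorem}\label{t:size}
Fix $d\ge3$. The maximum of $\gamma_0$ over topologically $d$-representable
complexes with at most $n$ vertices is $\Theta(\log\log n)$.
\end{theorem}

\heading{Additional background.}
As far as we know, the best previous lower bound in Question~\ref{q:tancer}
came from joins. They give topologically $2d$-representable complexes with
$\gamma_0=3d$~\cite{tancer}. No upper bound seems to have been known, even in
the plane. For the gap between the Leray number and collapsibility,
Matou\v{s}ek and Tancer~\cite{mt} had obtained the same ratio $3/2$ from joins
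of dunce hats. Theorem~\ref{t:space} makes this gap unbounded already for
$2$-Leray complexes. This is the first possible case, because $1$-Leray
complexes are $1$-collapsible. See~\cite{survey,pp} for these notions and for
their role in Helly-type theorems.

\section{Planar case}
Wegner's proof for convex sets sweeps the whole family by a hyperplane. We
instead shrink one set at a time, and we use the lens argument of Steinitz
(see~\cite[Section~13.1]{grunbaum}) to decide where. Related local moves are
used in~\cite{dgrr} to sweep non-piercing curves. The point here is that
in a good cover a minimal lens lies inside one of the two sets that bound it.
So the lens can be removed by shrinking alone.

\subsection{Reduction to polygons}
By a \emph{polyhedron} we mean a finite union of closed simplices. A family
$(D_i)$ of closed polygonal discs in $\R^2$ is \emph{simple} if
\begin{itemize}
\item the \emph{curves} $\partial D_i$ meet in finitely many points, each of
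which is a proper crossing of exactly two curves; and
\item every nonempty $D_\sigma$ is connected.
\end{itemize}

\begin{lemma}\label{l:tame}
The nerve of a good cover $(U_i)$ in $\R^2$ is the nerve of a simple family.
\end{lemma}

\begin{proof}
Pick a point $b_\sigma\in U_\sigma$ for each nonempty face $\sigma$. By
induction on $|\sigma|$, choose a connected polyhedron
$Q_\sigma\subset U_\sigma$ that contains
\begin{itemize}
\item the point $b_\tau$ for every face $\tau\supseteq\sigma$; and
\item the set $Q_\alpha\cap Q_\beta$ whenever $\alpha,\beta\subsetneq\sigma$
and $\alpha\cup\beta=\sigma$.
\end{itemize}
This is possible because $U_\sigma$ is open and connected. Put
$P_i:=\bigcup_{\sigma\ni i}Q_\sigma\subset U_i$. For any point $x$, the faces
$\sigma$ with $x\in Q_\sigma$ are closed under unions. Hence
$P_\sigma=\bigcup_{\tau\supseteq\sigma}Q_\tau$ for every nonempty face
$\sigma$. This set is connected, since $b_\tau\in Q_\tau\cap Q_\sigma$. Thus
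$(P_i)$ has the same nerve as $(U_i)$, and its intersections are connected.

Next we fill the holes. Let $H$ be a bounded component of $\R^2\setminus P_i$.
Then $H\subset U_i$ because $U_i$ is simply connected. So replacing $P_i$ by
$P_i\cup H$ does not change the nerve. It also keeps the intersections
connected. Indeed, for a face $\sigma=\rho\cup\{i\}$ with $i\notin\rho$, the new
intersection is $P_\sigma\cup(P_\rho\cap H)$. A point of $P_\rho\cap H$ can be
joined to $P_\sigma$ by a path in $P_\rho$, and this path stays in $H$ until it
first reaches $P_\sigma$. After finitely many replacements every $P_i$ has a
connected complement, so $H_1(P_i)=0$.

Finally we thicken the sets. Triangulate a large square so that all $P_i$ are
induced subcomplexes in its interior. Let $f_i$ be affine on each triangle,
equal to $0$ at the vertices of $P_i$ and to $1$ at the other vertices. Choose
generic numbers $\varepsilon_i>0$ with sum less than $1$, and put
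$D_i:=\{f_i\le\varepsilon_i\}$. These are polygonal surfaces whose boundaries
are in general position. A point of $D_\sigma$ has a positive barycentric
coordinate at some vertex of $P_\sigma$. Decrease its coordinates at the
vertices outside $P_\sigma$ proportionally to zero, and rescale the others.
This increases no $f_i$ with $i\in\sigma$, so $D_\sigma$ deformation retracts to
$P_\sigma$. Therefore the nerve is unchanged, the intersections are connected,
and each $D_i$ is a disc.
\end{proof}

\subsection{Local moves}
Let $(D_i)$ be a simple family. Its \emph{cells} are the closures of the bounded
components of the complement of the curves. A cell is a \emph{bigon} or a
\emph{triangle} if it is a disc bounded by two or three arcs, respectively,
which lie on distinct curves and have no crossings in their relative interiors.

Suppose that $T\subset D_i$ is a bigon or a triangle with a side on
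$\partial D_i$. To \emph{push $\partial D_i$ across $T$} means to shrink $D_i$
inside a small disc neighborhood $N$ of $T$, moving this side just past the
opposite side of the bigon or the opposite corner of the triangle. A bigon
disappears with its two crossings. A triangle is replaced by a new triangle,
whose interior is outside the shrunken disc.

\begin{lemma}\label{l:push}
The resulting family $(D'_j)$ is simple. Its nerve either equals the nerve of
$(D_j)$ or arises from it by an elementary $3$-collapse.
\end{lemma}

\begin{proof}
Let $\rho$ be the set of indices of the two or three curves bounding $T$, and
let $\tau$ be the set of indices of the discs that contain $N$. All remaining
discs miss $N$.

Up to homeomorphism, the situation in $N$ is as follows. If $T$ is a triangle,
then both before and after the move $N$ is a convex disc cut by three pairwise
crossing straight chords, and each disc indexed by $\rho$ occupies one side of
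its chord. If $T$ is a bigon and $\rho=\{i,j\}$, then $N=[-2,2]^2$, the disc
$D_j$ occupies $\{y\ge0\}$ or $\{y\le0\}$, and the trace of the $i$th disc
changes from $\{y\le1-|x|\}$ to $\{y\le-1\}$.

Hence for every $\sigma$ the sets $D_\sigma\cap N$ and $D'_\sigma\cap N$ are
convex in these models, and they agree on $\partial N$. Moreover, each of them
is empty or meets $\partial N$, with one exception:
\begin{equation}\label{e:exception}
T\subseteq D_\rho\quad\text{and}\quad\rho\subseteq\sigma\subseteq\rho\cup\tau .
\end{equation}
Apart from this exception, $D'_\sigma$ is therefore empty if $D_\sigma$ is
empty, and nonempty and connected otherwise.

If $T\subseteq D_\rho$, then $T=D_\rho\cap N$ is a component of $D_\rho$, and so
$D_\rho=T$. Thus $\rho\cup\tau$ is the only facet containing $\rho$. Also
$D'_\rho=\emptyset$, so exactly the faces in~\eqref{e:exception} disappear. As
$|\rho|\le3$, this is an elementary $3$-collapse.
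\end{proof}

\subsection{Collapsibility by removing lenses}
A \emph{lens} is a closed disc bounded by two arcs that have common endpoints
and lie on two distinct curves. By a \emph{region} we mean a lens or one of the
discs $D_i$. The \emph{size} of a region is the number of cells in it.

\begin{proof}[Proof of Theorem~\ref{t:plane}]
By Lemma~\ref{l:tame} we may work with a simple family $(D_i)$. We use induction
on the number of discs plus the number of crossings and, for a fixed value of
this sum, on the least size of a region. The empty family is trivial. Let $L$ be
a region of the least size. It properly contains no other region.

Suppose first that $L=D_i$. Another curve meeting $L$ would lie inside $L$ or
cut off a lens from it. So every other disc contains $L$ or misses it. Then
$\{i\}$ is a free face, and discarding $D_i$ is an elementary $1$-collapse.

Now let $L$ be a lens with sides $\alpha\subset\partial D_i$ and
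$\beta\subset\partial D_j$. An arc of $\partial D_i$ through the interior of $L$
would have both ends on $\beta$ and would cut off a smaller lens. So the
interior of $L$ misses $\partial D_i$, and likewise $\partial D_j$. Since
$D_i\cap D_j$ is connected, the Mayer--Vietoris sequence gives
$H_1(D_i\cup D_j)=0$. Thus the complement of $D_i\cup D_j$ has no bounded
component, and $L$ lies in one of the two discs. By symmetry we assume that
$L\subset D_i$.

The other curves meet $L$ in arcs, which we call \emph{chords}. By the
minimality of $L$, each chord joins $\alpha$ to $\beta$, and two chords meet at
most once. If there is no chord, then $L$ is a bigon. Pushing $\partial D_i$
across it removes two crossings, and we finish by Lemma~\ref{l:push} and
induction.

Otherwise we claim that $L$ contains a triangle with a side on $\alpha$. Call
$\beta$ and the chords \emph{strands}. Follow a chord $g$ from $\alpha$ until it
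first meets another strand $h$, and then follow $h$ back to $\alpha$. (For
$h=\beta$ either direction is allowed.) These two arcs and a subarc of $\alpha$
bound a disc $T\subset L$, whose interior misses $g$ and $h$. Choose an
inclusion-minimal disc $T$ of this kind.

No chord meets the relative interior of the $g$-side of $T$. Suppose that a
chord $g'$ meets the relative interior of the $h$-side. It enters $T$ there, and
it can leave only through $\alpha$. Hence the first point where $g'$, followed
from $\alpha$, meets another strand $h'$ belongs to $T$. From that point $h'$
reaches $\alpha$ within $T$. This is clear if $h'=h$. If $h'\ne h$, it holds
because $h'$ misses the $g$-side and meets $h$ at most once. So $g'$ and $h'$
give a smaller disc, a contradiction. Finally, a chord entering $T$ through
$\alpha$ would have to meet one of the other two sides. Thus $T$ is a triangle,
as claimed.

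Push $\partial D_i$ across $T$. The number of crossings stays the same, and $L$
becomes a lens with one cell fewer. Lemma~\ref{l:push} and induction complete
the proof.
\end{proof}

\section{Higher dimensions}
We build the examples from two-dimensional polyhedra in $\R^3$, and we thicken
them only at the end.

\subsection{Topological representability}
We need two facts from piecewise linear topology.

\begin{lemma}\label{l:fill}
Let $W\subset\R^3$ be a polyhedron of dimension at most $2$ which is homotopy
equivalent to a graph, not necessarily connected.
\begin{enumerate}
\item[(a)] Any two distinct points of $W$ are joined by a polygonal arc that
meets $W$ only in its endpoints.
\item[(b)] $W$ is contained in a contractible polyhedron in $\R^3$ of dimension
at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Alexander duality, $\R^3\setminus W$ is connected. Since $\dim W\le2$, every
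point of $W$ is an endpoint of a short segment that otherwise misses $W$. This
gives~(a).

For (b), triangulate a large cube so that $W$ is a subcomplex in its interior.
Consider the graph whose nodes are the tetrahedra and the exterior of the cube,
with an edge for each triangle not in $W$. This graph is connected. Take a
spanning tree rooted at the exterior. Proceeding from the root, remove each open
tetrahedron together with the open triangle through which the tree reaches it.
Each step is a deformation retraction. What remains is contractible, has
dimension at most $2$, and contains $W$.
\end{proof}

\begin{lemma}\label{l:thicken}
Let $(P_s)$ be a family of polyhedra in $\R^3$ whose nonempty intersections are
contractible. Then its nerve is topologically $d$-representable for all $d\ge3$.
\end{lemma}

\begin{proof}
Triangulate a large cube so that all $P_s$ are subcomplexes in its interior. For
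a subcomplex $A$, let $N(A)$ be the union of the closed stars, in the second
barycentric subdivision, of the barycenters of the simplices of $A$. Two such
stars meet only if one of the two simplices is a face of the other. Hence
$N(A)\cap N(B)=N(A\cap B)$, and so $\bigcap_{s\in\sigma}N(P_s)=N(P_\sigma)$.

If $P_\sigma\ne\emptyset$, then $N(P_\sigma)$ is a regular neighborhood of
$P_\sigma$~\cite[Chapter~3]{rs}, and so it is a compact contractible
$3$-manifold. Its boundary is therefore a polyhedral $2$-sphere in $\R^3$. By
Alexander's theorem~\cite[Chapter~17]{moise}, such a sphere bounds a ball. Thus
the interiors of the sets $N(P_s)$ form a good cover with the required nerve.
For $d>3$ we multiply them by $\R^{d-3}$.
\end{proof}

\subsection{The construction}
Here is the idea. We take many copies of a family with $\gamma_0\ge k$. For each
facet of each copy, we extend all sets of that facet along an arc so that they
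contain another copy entirely. It takes $k$ sets of a copy to single out one of
its facets, and then one more set is needed to cut off the attached copy. The
copies are linked in a sparse pattern, which keeps the intersections
contractible. The use of many sparsely linked copies is reminiscent of Tutte's
construction of triangle-free graphs of large chromatic number.

\begin{proposition}\label{p:construction}
For every $k\ge1$ there are a contractible polyhedron $X\subset\R^3$ of
dimension at most $2$ and a family $(P_s)$ of nonempty polyhedra in $X$ such
that
\begin{enumerate}
\item[(i)] all nonempty intersections of members of the family are
contractible;
\item[(ii)] the nerve $\K$ has $n$ vertices and $n$ facets, where
$4\le 2n\le4^{3^{k-1}}$;
\item[(iii)] $\gamma_0(\K)\ge k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=1$ take a segment and its two endpoints. Suppose that $X$ and $(P_s)$
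have been found for $k$. Let $F_1,\dots,F_n$ be the facets of $\K$, and choose
points $p_i\in P_{F_i}$. Then $p_i\in P_s$ if and only if $s\in F_i$.

Choose a prime $q$ with $n<q\le2n$; it is odd. In the group $V:=\mathbb F_q^2$
consider the standard Sidon set $a_i:=(i,i^2)$, $i=0,\dots,n$. Note that
$a_0=0$. A nonzero difference $a_i-a_j$ determines $i-j$ and $i+j$ modulo $q$,
and hence also $i$ and $j$. Consequently:
\begin{quote}
$(*)$ Two distinct translates of $\{a_0,\dots,a_n\}$ have at most one common
element. The same is true for $\{-a_0,\dots,-a_n\}$.
\end{quote}

Take pairwise disjoint translates $X^v$ of $X$, one for each $v\in V$. Write
$P^v_s$ and $p^v_i$ for the corresponding copies of $P_s$ and $p_i$. For every
$v\in V$ and $1\le i\le n$, join $p_i^v$ to a point of $X^{v+a_i}$ by a
polygonal arc $e_i^v$. We add the arcs one at a time. At each stage the union
of the copies and the arcs is homotopy equivalent to a graph. So by
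Lemma~\ref{l:fill}(a) each new arc can meet this union only in its endpoints.
By Lemma~\ref{l:fill}(b), the final union lies in a contractible polyhedron $X'$
of dimension at most $2$.

The new family in $X'$ consists of the sets
\[
R_{(s,v)}:=P_s^v\cup\bigcup_{i:\ s\in F_i}\bigl(e_i^v\cup X^{v+a_i}\bigr).
\]
We call $v$ the \emph{base} of the index $(s,v)$ and of the set $R_{(s,v)}$. Let
$\K'$ be the nerve of the new family. Directly from the definition,
\begin{equation}\label{e:trace}
R_{(s,v)}\cap X^u=
\begin{cases}
P_s^u&\text{if }v=u,\\
X^u&\text{if }v=u-a_i\text{ and }s\in F_i\text{ for some }i\ge1,\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}
An interior point of $e_i^v$ lies exactly in the sets indexed by
$F_i\times\{v\}$.

\heading{Intersections.}
For sets with a common base $v$ we have
\[
R_{\sigma\times\{v\}}=P_\sigma^v\cup
\bigcup_{i:\ \sigma\subseteq F_i}\bigl(e_i^v\cup X^{v+a_i}\bigr).
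\]
This is empty if $\sigma\notin\K$. Otherwise it consists of the contractible set
$P_\sigma^v$ and several disjoint copies of $X$, each attached to $P_\sigma^v$
by a single arc. So it is contractible.

Now consider an intersection involving at least two different bases. It contains
no interior point of an arc, and by $(*)$ it meets at most one copy $X^u$. By
\eqref{e:trace} it is empty, or $X^u$, or of the form $P^u_\sigma$. This
proves~(i).

\heading{Facets.}
The indices of the sets containing $p_j^u$ form the face
\[
\Phi_j^u:=\bigl(F_j\times\{u\}\bigr)\cup
\bigcup_{i=1}^n\bigl(F_i\times\{u-a_i\}\bigr).
\]
By~\eqref{e:trace} and the sentence after it, every face of $\K'$ lies in some
$\Phi_j^u$. No $\Phi_j^u$ is contained in another one. For equal values of $u$
this holds because the $F_j$ are facets. For different values it follows from
$(*)$, since all the $n+1$ bases $u-a_0,\dots,u-a_n$ occur in $\Phi_j^u$. So the
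$\Phi_j^u$ are exactly the facets of $\K'$. Thus $\K'$ has $q^2n$ vertices and
$q^2n$ facets, and $2q^2n\le(2n)^3\le4^{3^k}$. This proves~(ii) for $k+1$.

\heading{Free faces.}
Let $\tau\subseteq\Phi_j^u$ have at most $k$ vertices, and let
$\sigma\times\{u\}$ be the set of its vertices with base $u$. If $|\sigma|<k$,
then $\sigma$ is not free in $\K$. So $\sigma\subseteq F_l$ for some $l\ne j$,
and $\tau\subseteq\Phi_l^u$. If $|\sigma|=k$, then
\[
\tau=\sigma\times\{u\}\subseteq F_j\times\{u\}\subseteq\Phi_1^{u+a_j}.
\]
In both cases $\tau$ lies in a second facet. Hence $\gamma_0(\K')\ge k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:space}]
Let $\K$ be as in Proposition~\ref{p:construction}. It has at most $2^{3^k}$
vertices and $\gamma_0(\K)\ge k$. By Lemma~\ref{l:thicken} it is topologically
$d$-representable for all $d\ge3$. By the nerve theorem, a nonempty induced
subcomplex of $\K$ is homotopy equivalent to a polyhedron $Y\subseteq X$. As
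$\dim X\le2$, the homology of $Y$ vanishes above degree $2$, and $H_2(Y)$ embeds
in $H_2(X)=0$. So $\K$ is $2$-Leray, in fact with arbitrary coefficients.
\end{proof}

\section{Size of the examples}
Here we prove Theorem~\ref{t:size}. We look for a bounded number of vertices
that lie in a polynomially small fraction of the facets, and then we iterate.
Moran, Shpilka, Wigderson and Yehudayoff~\cite{mswy} used this strategy to find
teaching sets in classes of bounded VC-dimension. The facets of our nerves can
have unbounded VC-dimension, so the single step needs a different argument.

We begin with a standard consequence of Alexander duality for monomial ideals.

\begin{lemma}\label{l:facets}
A $d$-Leray complex with $n$ vertices has at most $(n+1)^{d+1}$ facets.
\end{lemma}

\begin{proof}
Assume that the complex is not a simplex. The monomials $\prod_{v\notin F}x_v$,
where $F$ runs over the facets, minimally generate an ideal $I$ in
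$S=\Q[x_1,\dots,x_n]$. By Hochster's formula, the Stanley--Reisner ideal of the
complex has regularity at most $d+1$. By Terai's theorem this regularity equals
the projective dimension of $S/I$; see~\cite[Chapter~5]{ms} for both results. So
$S/I$ has depth at least $n-d-1$. Factoring out a maximal regular sequence of
linear forms, we obtain an ideal in at most $d+1$ variables with the same graded
Betti numbers as $I$. Its minimal generators are linearly independent
polynomials of degree at most $n$, so there are at most $(n+1)^{d+1}$ of them.
\end{proof}

The next bound does not depend on the number of sets. The claim in its proof is
closely related to Karasev's topological central point theorem~\cite{karasev}
and to the overlap-Helly theorems of Holmsen and Hubard~\cite{hh}. We prove the
form that we need directly.

\begin{lemma}\label{l:pierce}
Let $(U_i)$ be a good cover in $\R^d$ whose nerve has $m\ge2$ facets. Suppose
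that a set $Z$ of $t$ points meets $U_\sigma$ for every face $\sigma$ with
$|\sigma|\le d+1$. Then $m\le(t+1)^{(d+1)^2}$.
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the complex of all subsets of $Z\cap U_i$ with at most $d+1$
elements, and let $\Sigma:=\bigcup_i\Sigma_i$. We identify these complexes with
their abstract geometric realizations. For a nonempty $A\in\Sigma$, let $H_A$ be
the intersection of all $U_i$ that contain $A$. The sets $H_A$ form a good cover
with at most $t^{d+1}$ members, and $H_B\subseteq H_A$ for $B\subseteq A$. Since
they are contractible, we can define, skeleton by skeleton, a continuous map
$f\colon\Sigma\to\R^d$ that sends each simplex $A$ into $H_A$. Put
$Y_i:=f(\Sigma_i)$; this is a compact set.

We claim that for every facet $F$ the sets $Y_i$, $i\in F$, have a common point
$x_F$. Otherwise their complements cover $\R^d$. As $\R^d$ has covering
dimension $d$, there is a partition of unity $(g_i)_{i\in F}$ such that $g_i$
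vanishes on $Y_i$ and at most $d+1$ of the functions are nonzero at any point.
We view it as a map $g$ from $\R^d$ to the $d$-skeleton $\Delta$ of the simplex
on $F$.

For each nonempty face $\sigma$ of $\Delta$ choose $z_\sigma\in Z\cap U_\sigma$.
For a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_l$ of such faces we have
$\{z_{\sigma_0},\dots,z_{\sigma_l}\}\in\Sigma_i$ for every $i\in\sigma_0$. So
$\sigma\mapsto z_\sigma$ is a simplicial map $h$ from the barycentric
subdivision of $\Delta$ to $\Sigma$. The map $f\circ h\circ g\colon\R^d\to\R^d$
has a bounded image, and by Brouwer's theorem it has a fixed point $x$. Let
$\sigma_0\subsetneq\dots\subsetneq\sigma_l$ be the chain whose simplex contains
$g(x)$ in its relative interior, and let $i\in\sigma_0$. Then $g_i(x)>0$. But
$h(g(x))\in\Sigma_i$, so $x\in Y_i$ and $g_i(x)=0$. This contradiction proves
the claim.

By the claim, for every $i\in F$ there is an $A$ with
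$x_F\in H_A\subseteq U_i$. If $F\ne F'$ are facets, then the sets $H_A$
containing $x_F$ or $x_{F'}$ have no common point, since such a point would lie
in $U_{F\cup F'}=\emptyset$. Hence the nerve of $(H_A)$ has at least $m$ facets.
Lemma~\ref{l:facets} gives $m\le(t^{d+1}+1)^{d+1}\le(t+1)^{(d+1)^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
The lower bound is Theorem~\ref{t:space} with
$k=\lfloor\log_3\log_2n\rfloor$.

For the upper bound, consider a good cover $(U_i)$ in $\R^d$ with at most $n$
members. We start with $\sigma=\emptyset$ and enlarge the face $\sigma$ until
the number $m$ of facets containing it is $1$. The nonempty sets
$U_i\cap U_\sigma$ form a good cover. The facets of its nerve $\K_\sigma$ are
exactly these $m$ facets. Put
\[
c:=\frac1{2(d+1)^2},\qquad \ell:=(d+1)\ln(n+1),\qquad M:=(\ell+2)^{1/c}.
\]

While $m>M$, some face of $\K_\sigma$ with at most $d+1$ vertices lies in fewer
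than $m^{1-c}$ facets. Indeed, suppose not, and choose $t:=\lceil m^c\ell\rceil$
facets of $\K_\sigma$ independently and uniformly at random. There are at most
$e^\ell$ faces with at most $d+1$ vertices. Each of them lies in none of the
chosen facets with probability at most $(1-m^{-c})^t<e^{-\ell}$. So for some
choice all of them are covered. Pick a point of $U_F$ for every chosen facet
$F$. Lemma~\ref{l:pierce} gives $m^{2c}\le t+1\le m^c\ell+2$, whence $m\le M$,
a contradiction.

We add such a face to $\sigma$ and repeat. Initially $\ln m\le\ell$ by
Lemma~\ref{l:facets}, and each step reduces $\ln m$ to at most $(1-c)\ln m$. So
we reach $m\le M$ in $O(\log\log n)$ steps.

While $m\ge2$, some vertex of $\K_\sigma$ lies in at most $\frac d{d+1}m$
facets. Otherwise any $d+1$ vertices would lie in a common facet, and
$\K_\sigma$ would be a simplex by the topological Helly theorem. Adding such
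vertices one by one, we get from $m\le M$ to $m=1$ in
$O(\log M)=O(\log\log n)$ steps. The final $\sigma$ is a free face with
$O(\log\log n)$ vertices.
\end{proof}

\section{Conclusion}
The maximum of $\gamma$ on topologically $d$-representable complexes is $1$ for
$d=1$, it is $3$ for $d=2$, and there is no maximum for $d\ge3$. In the last
case Theorem~\ref{t:size} gives the exact order of growth of $\gamma_0$, but it
concerns only the first step of a collapse. For the whole collapse we can prove
only a weaker upper bound.

\begin{proposition}
If $\K$ is topologically $d$-representable and has $n$ vertices and $m$ facets,
then $\gamma(\K)\le(d+1)\ln m\le(d+1)^2\ln(n+1)$.
\end{proposition}

\begin{proof}
The second inequality is Lemma~\ref{l:facets}. We prove the first by induction
on $n$; it is trivial for a simplex. Otherwise, as above, some vertex $v$ lies
in at most $\frac d{d+1}m\le e^{-1/(d+1)}m$ facets. The link and the deletion of
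$v$ are topologically $d$-representable, and they have at most $e^{-1/(d+1)}m$
and $m$ facets, respectively. By induction, the link collapses using free faces
with at most $(d+1)\ln m-1$ vertices. Adding $v$ to each of them collapses $\K$
to the deletion of $v$, as in~\cite{strong}. The induction hypothesis applies to
the deletion as well.
\end{proof}

So for fixed $d\ge3$ the largest value of $\gamma$ on $n$ vertices is
$\Omega(\log\log n)$ and $O(\log n)$. We leave this gap open.

\begin{question}
Let $d\ge3$ be fixed. Is the nerve of every good cover of $n$ sets in $\R^d$
$O(\log\log n)$-collapsible?
\end{question}

\begin{thebibliography}{MSWY15}

\bibitem[DGRR24]{dgrr}
S.~Dalal, R.~Gangopadhyay, R.~Raman, and S.~Ray.
Sweeping arrangements of non-piercing curves in plane. arXiv:2403.16474, 2024.

\bibitem[Gr\"u03]{grunbaum}
B.~Gr\"unbaum. \emph{Convex Polytopes}. Second edition, Springer, 2003.

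\bibitem[Hat02]{hatcher}
A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[HH26]{hh}
A.~F. Holmsen and A.~Hubard. Overlap-Helly theorems. arXiv:2609.10023, 2026.

\bibitem[Kar10]{karasev}
R.~N. Karasev. A topological central point theorem. arXiv:1011.1802, 2010.

\bibitem[Moi77]{moise}
E.~E. Moise. \emph{Geometric Topology in Dimensions 2 and 3}. Springer, 1977.

\bibitem[MS05]{ms}
E.~Miller and B.~Sturmfels. \emph{Combinatorial Commutative Algebra}.
Springer, 2005.

\bibitem[MSWY15]{mswy}
S.~Moran, A.~Shpilka, A.~Wigderson, and A.~Yehudayoff.
Compressing and teaching for low VC-dimension. In \emph{Proc.\ FOCS}, 2015.

\bibitem[MT09]{mt}
J.~Matou\v{s}ek and M.~Tancer. Dimension gaps between representability and
collapsibility. \emph{Discrete Comput.\ Geom.}, 42:631--639, 2009.

\bibitem[PP26]{pp}
P.~Pat\'ak and Z.~Pat\'akov\'a. Helly-type problems from a topological
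perspective. arXiv:2602.07552, 2026.

\bibitem[RS72]{rs}
C.~P. Rourke and B.~J. Sanderson. \emph{Introduction to Piecewise-Linear
Topology}. Springer, 1972.

\bibitem[Tan10]{tancer}
M.~Tancer. A counterexample to Wegner's conjecture on good covers.
arXiv:1008.1895, 2010.

\bibitem[Tan11a]{survey}
M.~Tancer. Intersection patterns of convex sets via simplicial complexes, a
survey. arXiv:1102.0417, 2011.

\bibitem[Tan11b]{strong}
M.~Tancer. Strong $d$-collapsibility. \emph{Contrib.\ Discrete Math.},
6:32--35, 2011.

\bibitem[Weg75]{wegner}
G.~Wegner. $d$-collapsing and nerves of families of convex sets.
\emph{Arch.\ Math.}, 26:317--321, 1975.

\end{thebibliography}
\end{document}
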